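\documentclass[12pt,a4paper]{amsart}

\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cK}{{\mathcal K}}

\begin{document}

\title[Calabi-Yau realizations of hypergeometric operators]
{On Calabi-Yau realizations of hypergeometric operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

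\begin{abstract}
Hypergeometric operators of order $n+1$ with maximally unipotent monodromy which are defined over $\Q$ correspond to products of cyclotomic polynomials. For $n=3$ they are the fourteen operators of Doran and Morgan. We prove that almost all such operators, counted by order, are Picard-Fuchs operators of pencils of $n$-dimensional Calabi-Yau varieties. The result includes all operators of order at most $7$ and all but one of order $8$. We also compute the stringy $E$-functions of these varieties and obtain $h^{p,n-p}_{\rm str}=1$ for $2p\neq n$.
\end{abstract}

\maketitle

\section{Introduction}

By a {\em Calabi-Yau variety} we mean a normal complex projective variety $X$ with canonical Gorenstein singularities such that $\omega_X\cong\cO_X$ and $H^i(X,\cO_X)=0$ for $0<i<\dim X$. Its stringy $E$-function \cite{Bat98} is denoted by $E_{\rm str}(X;u,v)$. When this function is a polynomial, we write $(-1)^{p+q}h^{p,q}_{\rm str}(X)$ for the coefficient of $u^pv^q$.

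Fix $n\geq1$ and $\alpha_0,\ldots,\alpha_n\in(0,1)$, and put
\[ \cD_q:=\theta^{n+1}-z\prod_{k=0}^n(\theta+\alpha_k),\qquad \theta=z\frac{d}{dz},\qquad q(T):=\prod_{k=0}^n(T-e^{2\pi i\alpha_k}). \]
The operator $\cD_q$ is irreducible. Its monodromy at $0$ is a single unipotent Jordan block, and its monodromy at $\infty$ has one Jordan block for each distinct root of $q$ \cite{BH89}.

\begin{dfn}
A {\em Calabi-Yau realization} of $\cD_q$ is a projective family of $n$-dimensional Calabi-Yau varieties over a nonempty Zariski open subset of the $z$-line, together with an algebraic family of nonzero regular $n$-forms, such that $\cD_q$ is the Picard-Fuchs operator of these forms on a simultaneous resolution.
\end{dfn}

A realization can exist only if $q$ is a product of cyclotomic polynomials $\Phi_e$ with $e>1$ (Proposition \ref{pf}). In this case we say that $\cD_q$ is {\em defined over $\Q$}. These operators have integral mirror maps after rescaling $z$ \cite{KR10}, and they are the basic examples of operators of Calabi-Yau type \cite{Bog13,vS18}. The realization problem asks whether they come from Calabi-Yau varieties.

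For $n=3$ this problem was studied by Doran and Morgan \cite{DM06}. Thirteen of the fourteen operators belong to mirrors of smooth weighted complete intersections. The last one, $q=\Phi_{12}$, was realized by singular threefolds in \cite{CDL16}, and Doran and Malmendier gave an iterative construction which covers all fourteen \cite{DMa19}. In higher dimensions, realizations of particular series of operators are provided by mirrors of complete intersections in projective spaces \cite{BvS95,BB96} and of weighted hypersurfaces with the $IP$-property \cite{BS21,Bat20}. Every hypergeometric local system over $\Q$ occurs in the cohomology of affine toric hypersurfaces \cite{BCM15,AG26}, but in general these have dimension greater than $n$ and are not Calabi-Yau.

Our construction uses the following combinatorial datum.

\begin{dfn}
A {\em strict partition} of $q$ is a presentation
\begin{equation}\label{pres}
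\frac{q(T)}{(T-1)^{n+1}}=\frac{\prod_{j=1}^r(T^{d_j}-1)}{\prod_{i\in I}(T^{w_i}-1)},\qquad d_j,w_i\in\Z_{>0},
\end{equation}
together with a decomposition $I=I_1\sqcup\cdots\sqcup I_r$ into {\em blocks}, such that $\sum_{i\in I_j}w_i=d_j$ and every block contains an index $i$ with $w_i=1$.
\end{dfn}

The degrees $d_j$ may coincide with some of the weights $w_i$. Blocks with $d_j=1$ can be omitted, so we always assume $|I_j|\geq2$. Comparing orders at $T=1$ gives $|I|=n+r+1$.

Our main results are the following two theorems.

\begin{theorem}\label{main}
If $q$ has a strict partition, then $\cD_q$ has a Calabi-Yau realization whose members $X$ satisfy
\[ E_{\rm str}(X;u,v)=(-1)^n\sum_{p=0}^n\bigl(u^pv^{n-p}-(uv)^p\bigr)+R(uv), \]
where $R$ is the polynomial
\[ R(L):=\frac1{1-L}\Res_{\xi=1}\ \prod_{i\in I}\frac{1-L\xi^{w_i}}{\xi^{w_i}-1}\prod_{j=1}^r\frac{\xi^{d_j}-1}{1-L\xi^{d_j}}\ \frac{d\xi}{\xi}. \]
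In particular, the only nonzero stringy Hodge numbers of $X$ off the diagonal are $h^{p,n-p}_{\rm str}(X)=1$ for $0\leq p\leq n$, $2p\neq n$.
\end{theorem}

\begin{theorem}\label{exist}
Consider the operators $\cD_q$ defined over $\Q$.
\begin{enumerate}
\item If $\sum_{p\mid e}1/p<1$ for every factor $\Phi_e$ of $q$, where $p$ runs over primes, then $q$ has a strict partition. This covers all operators of order at most $7$, and all operators of order $8$ except $\cD_{\Phi_{30}}$.
\item Among the operators of order at most $D$, the proportion of those for which $q$ has a strict partition tends to $1$ as $D\to\infty$.
\end{enumerate}
\end{theorem}

Thus the realization problem has a positive answer in dimensions $n\leq6$, and for a set of operators of density one. We do not settle it for every operator: $\Phi_{30}$ has no strict partition, and we do not know whether $\cD_{\Phi_{30}}$ has a Calabi-Yau realization (Example \ref{thirty}). We also do not claim that our varieties admit crepant resolutions.

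\begin{rem}
Strict partitions are close to the nef partitions of weighted complete intersections considered in \cite{PS19}. However, we assume neither that the complete intersection of degrees $d_j$ in ${\mathbb P}(w)$ is quasi-smooth, nor that ${\mathbb P}(w)$ is Gorenstein. For $r=1$, the Calabi-Yau compactification and its stringy $E$-function are due to Batyrev and Schaller \cite{BS21} and Batyrev \cite{Bat20}. Section 4 extends the method of \cite{Bat20}, which splits a sum over lattice points according to characters of a cyclic group. Other constructions of Calabi-Yau complete intersections in non-Gorenstein toric varieties are given in \cite{ACG26}.
\end{rem}

\section{Calabi-Yau compactifications of complete intersections}

In Sections 2--4 we fix a strict partition. On the torus $(\C^*)^I$ consider the functions
\[ f_j:=1-\sum_{i\in I_j}x_i\quad(1\leq j\leq r),\qquad \tau:=\prod_{i\in I}x_i^{w_i}. \]
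As in \cite{BvS95}, we put $\cZ:=\{f_1=\cdots=f_r=0\}$ and $Z_t:=\cZ\cap\{\tau=t\}$. Rescaling one coordinate of weight $1$ identifies $\{\tau=t\}$ with the torus of dimension $n+r$ whose lattices of characters and cocharacters are
\[ M=\Z^I/\Z w,\qquad N=\Bigl\{\nu\in\Z^I:\ \sum_iw_i\nu_i=0\Bigr\}. \]
Let $v_i\in M$ be the class of the basis vector $e_i$. The Newton polytope of $f_j$ is $\nabla_j={\rm conv}(0,v_i:i\in I_j)$. Define
\[ h_j(\nu):=\max\bigl(0,\ \max_{i\in I_j}(-\nu_i)\bigr),\qquad h:=h_1+\cdots+h_r. \]
Then $h(\nu)\geq1$ for $0\neq\nu\in N$, and the set $\Xi:=\{\nu\in N:h(\nu)=1\}$ is finite.

\begin{prop}\label{ip}
The origin is an interior point of ${\rm conv}(\Xi)\subset N_\R$.
\end{prop}

\proof
Let $a\in\R^I$ satisfy $a\cdot\nu\geq0$ for all $\nu\in\Xi$. We must show that $a\in\R w$.

If $w_k=1$ and $i\neq k$, then $w_ie_k-e_i\in\Xi$, so $a_i/w_i\leq a_k$. After subtracting a multiple of $w$, we may therefore assume that all $a_i\leq0$, and that $a_k=0$ whenever $w_k=1$.

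Choose $i$ with $\rho:=a_i/w_i$ minimal, and suppose that $\rho<0$. Then $w_i>1$. The left hand side of (\ref{pres}) has no pole at a primitive $w_i$-th root of unity, so $w_i$ divides some $d_j$. The block $I_j$ contains an index of weight $1$, which is different from $i$. Hence
\[ \nu:=\frac{d_j}{w_i}e_i-\sum_{k\in I_j}e_k\in\Xi,\qquad a\cdot\nu=\sum_{k\in I_j}(\rho w_k-a_k). \]
All terms of the last sum are nonpositive, and a term with $w_k=1$ is negative. This is a contradiction.
\endproof

Following the approach of \cite{ACG16} for hypersurfaces, let $P$ be the projective toric variety defined by the cones over the faces of ${\rm conv}(\Xi)$. Choose a smooth projective toric resolution $\pi:\widetilde P\to P$ whose fan $\Sigma$ makes all $h_j$ linear on its cones. We write $D_\nu$ for the toric divisor corresponding to a primitive ray generator $\nu$.

The monomials of $f_j$ span a base point free linear system on $\widetilde P$. Let $H_j\sim\sum_\nu h_j(\nu)D_\nu$ be its member defined by $f_j$. Any choice of nonzero coefficients for these monomials can be reduced to ours, for some $t$, by rescaling the equations and translating in the torus. By Bertini's theorem, there is a nonempty Zariski open set $U\subset\C^*$ such that $\sum H_j+\sum D_\nu$ has simple normal crossings for $t\in U$. For these $t$ we set
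\[ Y_t:=H_1\cap\cdots\cap H_r,\qquad X_t:=\pi(Y_t). \]
After shrinking $U$, the $Y_t$ form a smooth projective family and the $X_t$ form a flat projective family.

Let $\eta$ be the invariant volume form of the torus divided by $f_1\cdots f_r$. As a section of $\omega_{\widetilde P}(\sum H_j)$, it has the divisor
\begin{equation}\label{discr}
F=\sum_\nu\bigl(h(\nu)-1\bigr)D_\nu.
\end{equation}
This divisor is effective. It is $\pi$-exceptional, because the rays of $P$ are generated by elements of $\Xi$. The residue $\omega_t$ of $\eta$ is a regular $n$-form on $Y_t$ with divisor $F|_{Y_t}$.

\begin{theorem}\label{cy}
For $t\in U$, the variety $X_t$ is an $n$-dimensional Calabi-Yau compactification of $Z_t$, and $K_{Y_t}=\pi^*K_{X_t}+F|_{Y_t}$.
\end{theorem}

\proof
We omit the index $t$. For $J\subseteq\{1,\ldots,r\}$ put $H_J=\sum_{j\in J}H_j$ and $\nabla_J=\sum_{j\in J}\nabla_j$. Consider the Koszul resolution
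\begin{equation}\label{kos}
0\to\omega_{\widetilde P}\to\bigoplus_{|J|=1}\omega_{\widetilde P}(H_J)\to\cdots\to\omega_{\widetilde P}(H_1+\cdots+H_r)\to\omega_Y\to0.
\end{equation}
By \cite[Theorem 9.2.7]{CLS11} and Serre duality, the cohomology of $\omega_{\widetilde P}(H_J)$ is concentrated in degree $n+r-\dim\nabla_J$. Its dimension is the number of lattice points in the relative interior of $\nabla_J$.

Suppose that $J$ is proper and nonempty. An omitted block contains a weight $1$, so the vectors $v_i$ from the blocks in $J$ are part of a basis of $M$. Thus $\nabla_J$ is a product of unimodular simplices of positive dimension and has no relative interior lattice points. The set $J=\emptyset$ contributes one dimension in degree $n+r$. The full set contributes $H^0(\widetilde P,\cO(F))=\C$. Therefore $H^i(Y,\omega_Y)$ is one-dimensional for $i=0,n$ and zero otherwise. In particular, $Y$ is nonempty and connected, and $Y\to X$ is birational.

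Since $H_J$ is nef and $\pi$ is birational, the relative Kawamata-Viehweg theorem gives $R^i\pi_*\omega_{\widetilde P}(H_J)=0$ for $i>0$. Hence (\ref{kos}) remains exact after applying $\pi_*$, and the map
\[ \cO_P=\pi_*\cO_{\widetilde P}(F)\longrightarrow\pi_*\cO_Y(F)\cong\pi_*\omega_Y \]
is surjective. It factors through $\cO_X\subseteq\pi_*\cO_Y\subseteq\pi_*\cO_Y(F)$, so these three sheaves coincide. Thus $X$ is normal, and $\omega_t$ generates $\pi_*\omega_Y$. It then generates the reflexive hull $\omega_X$ of this sheaf. Consequently $K_X\sim0$ and $K_Y-\pi^*K_X=F|_Y\geq0$, so the singularities are canonical and Gorenstein. Canonical singularities are rational, whence $H^i(X,\cO_X)=H^i(Y,\cO_Y)=0$ for $0<i<n$.
\endproof

\section{The Picard-Fuchs operator}

\begin{prop}\label{pf}
Consider a smooth projective family of $n$-folds with $h^{n,0}=1$ over a Zariski open subset of the $z$-line, with an algebraic family $\omega$ of regular $n$-forms. Suppose that some nonzero period of $\omega$ is annihilated by $\cD_q$, where $\alpha_k\in(0,1)$ are arbitrary. Then $\cD_q$ is the Picard-Fuchs operator of $\omega$ and is defined over $\Q$. The derivatives of $\omega$ span a rational subvariation of Hodge structure $\V$ with $h^{p,n-p}=1$ for $0\leq p\leq n$.
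\end{prop}

\proof
By Deligne's semisimplicity theorem \cite{Del87}, the $n$-th cohomology is a direct sum of complex variations of Hodge structure with irreducible monodromy. Since $h^{n,0}=1$, the class of $\omega$ lies in one summand $\V$. The given period defines a nonzero homomorphism from the simple differential module of $\V$ to germs of meromorphic functions. This homomorphism is injective, so $\cD_q[\omega]=0$. As $\cD_q$ is irreducible, it is the Picard-Fuchs operator, and $\V$ has rank $n+1$.

By the theory of limit mixed Hodge structures \cite{Sch73}, the monodromy of the $n$-th cohomology at $0$ has at most $h^{n,0}=1$ Jordan blocks of size $n+1$. Every conjugate of $\V$ under ${\rm Aut}(\C)$ is an irreducible local subsystem with such a block, and must therefore equal $\V$. So $\V$ is defined over $\Q$ and contains an invariant lattice. The monodromy at $\infty$ now shows that $q\in\Z[T]$. By Kronecker's theorem, $q$ is a product of cyclotomic polynomials. Finally, a single Jordan block of size $n+1$ in weight $n$ has limit Hodge types $(0,0),\ldots,(n,n)$. This gives the Hodge numbers of $\V$.
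\endproof

\begin{prop}\label{period}
Put $C=\prod d_j^{d_j}/\prod w_i^{w_i}$. The family $(X_t,\omega_t)$ is a Calabi-Yau realization of $\cD_q$ in the coordinate $z=Ct$.
\end{prop}

\proof
We use the standard Laurent polynomial form of the family (cf.\ \cite{PS19}). Fix an index $0\in I$ of weight $1$. Introduce homogeneous coordinates $y_i$ in each block, and normalize one of them, other than $y_0$, to be $1$. Put $\sigma_j=\sum_{i\in I_j}y_i$. The substitution $x_i=y_i/\sigma_j$ identifies $\cZ$ with the open subset $\prod\sigma_j\neq0$ of $(\C^*)^{n+1}$. In these coordinates,
\[ \frac1\tau=g:=\frac{\prod_j\sigma_j^{d_j}}{\prod_iy_i^{w_i}},\qquad \omega_t=\pm\Res\frac{1}{1-tg}\bigwedge\frac{dy_i}{y_i}. \]
Integrate the form under the residue sign over the torus $|y_i|=\varepsilon<1/|I|$. For small $t$ the result, divided by $(2\pi i)^{n+1}$, is
\[ \sum_{k\geq0}\frac{\prod_j(d_jk)!}{\prod_i(w_ik)!}\,t^k=\sum_{k\geq0}\frac{(\alpha_0)_k\cdots(\alpha_n)_k}{k!^{\,n+1}}(Ct)^k. \]
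Here we used (\ref{pres}) and $(dk)!=d^{dk}\prod_{a=1}^d(a/d)_k$. This series is annihilated by $\cD_q$.

Fix all coordinates except $y_0$. The function $y_0g$ is holomorphic and nowhere zero on $|y_0|\leq\varepsilon$. By Rouch\'e's theorem, for small $t\neq0$ the function $y_0-ty_0g$ has exactly one zero in this disc, and this zero is simple and different from $0$. These zeros form an $n$-cycle in $Z_t$. Taking the residue in $y_0$ shows that the series is a constant multiple of the period of $\omega_t$ over this cycle. Now apply Theorem \ref{cy} and Proposition \ref{pf}.
\endproof

\section{The stringy $E$-function}

We write $L=uv$. For $\nu\in N$ put $k_j=h_j(\nu)$, and put $l_i=\nu_i+k_j\geq0$ for $i\in I_j$. Let $\cZ^\nu\subset(\C^*)^I$ be defined by the initial forms
\[ \delta_{k_j,0}-\sum_{i\in I_j,\ l_i=0}x_i=0\qquad(1\leq j\leq r), \]
and let $Z^\nu_t:=\cZ^\nu\cap\{\tau=t\}$. If $\nu$ lies in the relative interior of $\sigma\in\Sigma$, then $Z_t^\nu$ is the product of $(\C^*)^{\dim\sigma}$ and the stratum of $Y_t$ corresponding to $\sigma$. By (\ref{discr}), the definition of $E_{\rm str}$ attaches the factor $(L-1)/(L^{h(\rho)}-1)$ to each ray generator $\rho$ of $\sigma$. Expanding these factors, as in \cite[Theorem 4.10]{Bat17}, we get
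\begin{equation}\label{estr}
E_{\rm str}(X_t;u,v)=\sum_{\nu\in N}E(Z^\nu_t)\,L^{-h(\nu)}.
\end{equation}

For $\lambda\in\Q/\Z$ let $\cK_\lambda$ be the rank one local system on $\C^*$ with monodromy $e^{2\pi i\lambda}$. For a subvariety $W\subseteq(\C^*)^I$ denote by $E_\lambda(W)$ the $E$-polynomial of $H_c^*(W,\tau^*\cK_\lambda)$, viewed as an eigenspace in the cohomology of a cyclic cover of $W$. Define
\[ S_\lambda:=\sum_{\nu\in N}E_\lambda(\cZ^\nu)\,L^{-h(\nu)}. \]
We will use the notation
\[ G(0)=-1,\qquad G(\lambda)=-u^{\{\lambda\}}v^{1-\{\lambda\}}\quad(\lambda\neq0), \]
where $\{\lambda\}$ is the fractional part, and
\[ J_\lambda:=L^{-r}\prod_iG(w_i\lambda)\prod_jG(-d_j\lambda). \]
Let $m_\lambda$ be the number of $i$ with $w_i\lambda=0$, and let $r_\lambda$ be the number of $j$ with $d_j\lambda=0$. If $\lambda$ has order $e>1$, then $r_\lambda-m_\lambda$ is the multiplicity of $\Phi_e$ in $q$.

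\begin{prop}\label{sectors}
For $\lambda\neq0$ one has $E_\lambda(\cZ)=J_\lambda$ and $S_\lambda=L^{m_\lambda}J_\lambda$. Moreover, $R$ is a polynomial and
\[ S_0=(-L)^{n+1}+(L-1)R(L). \]
\end{prop}

\proof
Write $\delta(\lambda)$ for the indicator function of $0\in\Q/\Z$. The variety $\{x_1+\cdots+x_a=1\}\subset(\C^*)^a$, with the local system of $\prod x_i^{\lambda_i}$, has the $E$-polynomial
\[ \frac1L\Bigl(\prod_i(L-1)\delta(\lambda_i)+G\bigl(-\textstyle\sum_i\lambda_i\bigr)\displaystyle\prod_iG(\lambda_i)\Bigr). \]
This is the classical description of the eigenspaces in the cohomology of Fermat hypersurfaces. Its sum over a group of characters is the formula for lattice simplices in \cite[Theorem 2.7]{Bat20}; see also \cite{DKh86}. For the equation $x_1+\cdots+x_a=0$ one splits off a factor $\C^*$. The result is the same formula with $G(-\sum\lambda_i)$ replaced by $(L-1)\delta(\sum\lambda_i)$.

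Put $G_0(\lambda)=G(\lambda)$, and $G_a(\lambda)=(L-1)\delta(\lambda)$ for $a>0$. By the K\"unneth formula,
\[ E_\lambda(\cZ^\nu)=\prod_{j=1}^r\frac1L\Bigl(\prod_{i\in I_j}(L-1)\delta(w_i\lambda)+G_{k_j}(-d_j\lambda)\prod_{i\in I_j}G_{l_i}(w_i\lambda)\Bigr). \]
Every block contains a weight $1$, so the first term in each bracket vanishes for $\lambda\neq0$. Taking $\nu=0$ gives $E_\lambda(\cZ)=J_\lambda$.

For every $\lambda$, the $j$-th bracket is equal to
\[ \sum_{a_j\geq0}L^{-a_j}G_{k_j+a_j}(-d_j\lambda)\prod_{i\in I_j}G_{l_i+a_j}(w_i\lambda). \]
As $\nu$ and the $a_j$ vary, the vectors $(k_j+a_j,\,l_i+a_j)$ run exactly once through all nonnegative integral solutions $(k,l)$ of $\sum d_jk_j=\sum w_il_i$. Summing geometric series, we find that $S_\lambda$ is the constant term in $\xi$ of
\[ L^{-r}\prod_{w_i\lambda\neq0}G(w_i\lambda)\prod_{d_j\lambda\neq0}G(-d_j\lambda)\prod_{w_i\lambda=0}\frac{1-L\xi^{w_i}}{\xi^{w_i}-1}\prod_{d_j\lambda=0}\frac{L(\xi^{d_j}-1)}{1-L\xi^{d_j}}. \]
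Here we may take $L>1$ and expand on a circle of radius slightly less than $1$.

Suppose that $\lambda$ has order $e>1$. The order of this function at a primitive $e'$-th root of unity is the multiplicity of $\Phi_{{\rm lcm}(e,e')}$ in $q$, which is nonnegative. So there are no poles outside the circle, and the constant term is the value at $\xi=\infty$. This value is $L^{m_\lambda}J_\lambda$. For $\lambda=0$ the only pole outside the circle is $\xi=1$, and the value at infinity is $(-L)^{n+1}$. The residue theorem gives the formula for $S_0$.

Finally, substitute $\xi=e^{(1-L)y}$. Then $d\xi/\xi=(1-L)dy$ and
\begin{equation}\label{subst}
\frac{1-L\xi^a}{\xi^a-1}=\frac{1-L}{e^{a(1-L)y}-1}-L\in\frac1{ay}\bigl(1+y\,\Q[L][[y]]\bigr).
\end{equation}
Hence $R\in\Q[L]$.
\endproof

It remains to pass from the total spaces $\cZ^\nu$ to their fibres. Let $\V$ be the variation given by Propositions \ref{pf} and \ref{period}, and put $E(\V)=\sum_{p=0}^nu^pv^{n-p}$.

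\begin{prop}\label{fibres}
For $\nu\neq0$ one has $(L-1)E(Z_t^\nu)=\sum_\lambda E_\lambda(\cZ^\nu)$. For $\nu=0$ and general $t$ one has
\[ (L-1)\bigl(E(Z_t)-(-1)^nE(\V)\bigr)=E_0(\cZ)-(-1)^{n+1}+\sum_{\lambda\neq0}\bigl(E_\lambda(\cZ)-L^{m_\lambda}J_\lambda\bigr). \]
\end{prop}

\proof
If $\nu\neq0$, then $l_i>0$ for some $i$, and $x_i$ does not occur in the equations of $\cZ^\nu$. For every multiple $a$ of $w_i$, rescaling $x_i$ identifies the cyclic cover $\{\zeta^a=\tau\}$ of $\cZ^\nu$ with $Z_t^\nu\times\C^*$. This proves the first formula. It also shows that the cohomology of the boundary strata of $Y_t$ has finite monodromy. Since $\V$ is irreducible with infinite monodromy, it must occur in $H_c^*(Z_t)$.

We now use a familiar Euler characteristic argument for hypergeometric sheaves (cf.\ \cite[Chapter 8]{Kat90}). A simple complex perverse sheaf on $\C^*$ has Euler characteristic $\chi\geq0$, with equality exactly when it is a shifted local system of rank one. After tensoring with a general $\cK_\lambda$, its cohomology with compact supports is concentrated in degree $0$. For general $\lambda$ the space $H_c^*(\cZ,\tau^*\cK_\lambda)$ is one-dimensional, being a tensor product of eigenspaces of Fermat hypersurfaces. It follows that the Euler characteristics of all simple constituents of all perverse cohomology sheaves of $R(\tau|_\cZ)_!\C$ add up to $1$.

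Consequently $j_*\V[1]$, where $j:U\hookrightarrow\C^*$, occurs exactly once, in perverse degree $n+1$, and has $\chi=1$. All other constituents are shifted local systems on $\C^*$. In the category of mixed Hodge modules \cite{Sai90}, they give pure variations with finite monodromy, which become constant on a cyclic cover.

Let $P_\lambda$ be the monomial recording the Hodge type of the one-dimensional space $H^1_c(\C^*,j_*\V\otimes\cK_\lambda)$. The preceding description shows that
\begin{equation}\label{kummer}
E_\lambda(\cZ)-(-1)^{n+1}P_\lambda=(L-1)C_\lambda,\qquad\sum_\lambda C_\lambda=E(Z_t)-(-1)^nE(\V),
\end{equation}
where $C_\lambda$ is the contribution to $E(Z_t)$ of the constituents $\cK_{-\lambda}$.

The space defining $P_\lambda$ is an extension of the cohomology of the middle extension to ${\mathbb P}^1$, which is pure of weight $n+1$, by the local invariants at $0$ and $\infty$. The invariant line of a unipotent Jordan block of size $b$ has weight $n+1-b$. For $\lambda=0$, the block at $0$ gives $P_0=1$. For $\lambda\neq0$ there are no invariants at $0$, and the unipotent block at $\infty$ has size $r_\lambda-m_\lambda$, possibly zero. Thus $P_\lambda$ has total degree $n+1-r_\lambda+m_\lambda$.

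On the other hand, $(-1)^{n+1}J_\lambda$ is a monomial of total degree $n+1-r_\lambda-m_\lambda$. By (\ref{kummer}) and Proposition \ref{sectors}, it agrees with $P_\lambda$ modulo $L-1$, so the two monomials differ by a power of $L$. Therefore $(-1)^{n+1}P_\lambda=L^{m_\lambda}J_\lambda$. Substituting in (\ref{kummer}) gives the second formula.
\endproof

\noindent{\bf Proof of Theorem \ref{main}.}
The realization was constructed in Proposition \ref{period}. After shrinking $U$, formula (\ref{estr}) and Propositions \ref{fibres} and \ref{sectors} give
\begin{align*}
(L-1)\bigl(E_{\rm str}(X_t)-(-1)^nE(\V)\bigr)&=S_0-(-1)^{n+1}+\sum_{\lambda\neq0}\bigl(S_\lambda-L^{m_\lambda}J_\lambda\bigr)\\
&=(-1)^{n+1}(L^{n+1}-1)+(L-1)R(L).
\end{align*}
Division by $L-1$ finishes the proof. \hfill$\Box$

\begin{exam}
By (\ref{subst}), the stringy Euler number $E_{\rm str}(X_t;1,1)=R(1)$ is the coefficient of $y^n$ in
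\[ \frac{\prod d_j}{\prod w_i}\cdot\frac{\prod(1-w_iy)}{\prod(1-d_jy)}. \]
For $q=\Phi_5$ we recover the Euler number $200$ of the mirror quintic. For $q=\Phi_{12}$, the blocks $12=6+4+1+1$ and $2=1+1$ give threefolds with stringy Euler number $484$. For $q=\Phi_{18}$, the blocks $18=9+6+1+1+1$ and $3=1+1+1$ give fivefolds with the period
\[ \sum_{k\geq0}\frac{(18k)!\,(3k)!}{(9k)!\,(6k)!\,k!^6}\,t^k \]
and stringy Euler number $536376$.
\end{exam}

\section{The existence of strict partitions}

Write $q=\prod_e\Phi_e^{c_e}$ and use the formula $\Phi_e(T)=\prod_{k\mid e}(T^{e/k}-1)^{\mu(k)}$. Each copy of $\Phi_e$ provides a block of degree $e/k$ for every $k\mid e$ with $\mu(k)=1$, and a weight $e/k$ for every $k\mid e$ with $\mu(k)=-1$. The sum of all degrees exceeds the sum of these weights by $\deg q=n+1$. It is therefore enough to distribute these weights so that the sum in each block is strictly less than its degree. Filling the remaining room with weights $1$ then gives a strict partition.

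\medskip
\noindent{\bf Proof of Theorem \ref{exist}(1).}
Put the weight $e/k$ into the block of degree $pe/k$ provided by the same copy of $\Phi_e$, where $p$ is the least prime divisor of $k$. A block of degree $d$ receives weights $d/p$ for distinct primes $p\mid e$, and their sum is less than $d$. If $\varphi(e)\leq8$ and $e\neq30$, then $e$ has at most two prime divisors, so $\sum_{p\mid e}1/p\leq5/6$. \hfill$\Box$
\medskip

For arbitrary $q$ we use this rule only when $p\in\{2,3\}$, or when $k=7$ and $3\mid e$. Since $\frac12+\frac13+\frac17<1$, no block becomes full. We call the remaining weights {\em loose}. They have the form $e/k$ with $\gcd(k,6)=1$. For $x\geq1$ let $A(x)$ be the sum of all loose weights that are at least $x$, and put
\[ B(x):=\frac14\sum_{3\nmid e,\ e>2x}e\,c_e. \]

\begin{prop}\label{greedy}
If $A(x)\leq B(x)$ for all $x\geq1$, then $q$ has a strict partition.
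\end{prop}

\proof
Each copy of $\Phi_e$ with $3\nmid e$ provides a block of degree $e$ with room at least $e/2$. Insert the loose weights into these blocks in decreasing order, always leaving positive room. Suppose that a weight $x$ cannot be inserted. Each of these blocks with $e>2x$ has then received loose weights of total size at least $e/2-x>0$. This total is also at least $x$, and hence at least $e/4$. Thus $B(x)\leq A(x)-x$, a contradiction.
\endproof

\noindent{\bf Proof of Theorem \ref{exist}(2).}
Multiplying by a power of $\Phi_1$, we identify the polynomials $q$ of degree at most $D$ with arbitrary products of cyclotomic polynomials of degree exactly $D$. By a theorem of Boyd and Montgomery \cite{BM90}, their number satisfies
\begin{equation}\label{bm}
p(D)\asymp\frac{e^{\beta\sqrt D}}{D\sqrt{\log D}}
\end{equation}
for a constant $\beta>0$. We show that a uniformly chosen product satisfies the hypothesis of Proposition \ref{greedy} with probability $1-o(1)$.

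\medskip
\noindent{\em Step 1. Independent multiplicities.}
We use the conditioning method of Fristedt \cite{Fri93}. Put $s=\beta/(2\sqrt D)$ and $f(y)=1/(\exp(y)-1)$. Let ${\bf P}$ be the measure for which the $c_e$ are independent and ${\bf P}(c_e\geq a)=\exp(-as\varphi(e))$. Its expectation ${\bf E}$ satisfies ${\bf E}c_e=f(s\varphi(e))$.

The uniform measure is obtained from ${\bf P}$ by conditioning on the degree. The function $\beta\sqrt a-sa$ is maximal at $a=D$ and is at most $-sa/2$ for $a\geq16D$. So (\ref{bm}) gives, for large $D$,
\begin{equation}\label{cond}
{\bf P}(\deg=D)=\frac{p(D)\exp(-sD)}{\sum_ap(a)\exp(-sa)}\geq D^{-3}.
\end{equation}
We also have $p(D-a)/p(D)\ll\exp(-sa)$ for $0\leq a\leq D$. This follows from (\ref{bm}) and
\[ \sqrt{D-a}\leq\sqrt D-\frac{a}{2\sqrt D}-\frac{a^2}{8D^{3/2}}, \]
where the last term absorbs the polynomial factors when $a>D/2$. The ratio $p(D-a)/p(D)$ is the uniform probability of divisibility by a given cyclotomic product of degree $a$. Hence
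\begin{equation}\label{first}
\mbox{the uniform mean of $c_e$ is }O({\bf E}c_e),
\end{equation}
with an absolute constant.

Call $e$ {\em small} if $s\varphi(e)\leq\log D$. Since $\varphi(e)\gg e/\log\log(3e)$, small indices are at most $D^{1/2+o(1)}$, and
\[ \sum_{e\ {\rm not\ small}}{\bf E}c_e\leq D^{-1/2+o(1)},\qquad\sum_{e\ {\rm not\ small}}e\,{\bf E}c_e\leq D^{o(1)}. \]
By (\ref{first}), only small indices occur, with uniform probability $1-o(1)$. From now on $A$ and $B$ denote the contributions of the small indices.

\medskip
\noindent{\em Step 2. Expectations.}
Let $Q$ be the product of all primes $p\neq3$ up to $b:=\log D/\sqrt{\log\log D}$. Then $Q=D^{o(1)}$. Put
\[ \vartheta(m):=\prod_{p\mid\gcd(m,Q)}\Bigl(1-\frac1p\Bigr),\qquad K(y):=\int_y^\infty tf(t)\,dt, \]
\[ \Psi(x):=\frac1Q\sum_{a\bmod Q}\frac{K(s\vartheta(a)x)}{(s\vartheta(a))^2}. \]
Always $\varphi(m)\leq\vartheta(m)m$. An integer $m\leq D$ has at most $\log D/\log b=o(b)$ prime divisors greater than $b$. Hence, uniformly for $m\leq D$,
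\[ \varphi(m)=(1-o(1))\,\vartheta_3(m)\vartheta(m)m, \]
where $\vartheta_3(m)=2/3$ if $3\mid m$, and $\vartheta_3(m)=1$ otherwise.

For $\kappa>0$ the function $tf(\kappa t)$ is decreasing. For $x>3Q$, the sum of $mf(\kappa m)$ over the integers $m\geq x$ (or $m>x$) in one residue class modulo $3Q$ therefore lies between the two numbers $K(\kappa(x\pm3Q))/(3Q\kappa^2)$. Two thirds of the classes are prime to $3$. For $x\geq D^{1/4}$ we obtain
\begin{equation}\label{EB}
{\bf E}B(x)\geq\tfrac16\Psi(2.1x)-D^{o(1)}.
\end{equation}

A loose weight $m$ comes from an index $e=km$ with $\gcd(k,6)=1$ and $\mu(k)=-1$, where $k=7$ is excluded if $3\mid m$. We have $\varphi(km)\geq\varphi(k)\varphi(m)$ and $\vartheta_3(m)\varphi(k)\geq8/3$. The same comparison with integrals gives
\[ {\bf E}A(x)\leq(1+o(1))\Bigl(\frac23S+\frac13\cdot\frac94\Bigl(S-\frac1{36}\Bigr)\Bigr)\Psi(2.5x), \]
where
\[ S:=\sum_{\substack{\gcd(k,6)=1\\ \mu(k)=-1}}\frac1{\varphi(k)^2}\leq\sinh\Bigl(\sum_{p\geq5}\frac1{(p-1)^2}\Bigr)<\sinh(0.13)<0.131. \]
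For the bound $0.13$ it suffices to sum $(a-1)^{-2}$ over all $a\geq5$ prime to $6$ with $a\neq25$. As $\frac{17}{12}\cdot0.131-\frac1{48}=0.16475$, we get, for large $D$ and $x\geq D^{1/4}$,
\begin{equation}\label{EA}
{\bf E}A(x)\leq0.1648\,\Psi(2.5x).
\end{equation}
Finally, $f(y)\leq1/y$ implies
\begin{equation}\label{tiny}
{\bf E}\bigl(A(1)-A(D^{1/4})\bigr)\leq\sum_{m<D^{1/4}}\ \sum_{k\leq D}\frac{m}{s\varphi(k)\varphi(m)}\leq D^{3/4+o(1)}.
\end{equation}

\medskip
\noindent{\em Step 3. Concentration.}
Put $x_j=1.1^jD^{1/4}$ and $\Psi_j=\Psi(2.31x_j)$. Then $\Psi_0\gg D$. Let $J$ be the first index with $\Psi_J<D^{0.51}$; clearly $J=O(\log D)$. For $j<J$, the estimates (\ref{EB}) and (\ref{EA}) give
\[ {\bf E}A(x_j)\leq0.165\,\Psi_j,\qquad{\bf E}B(x_{j+1})\geq0.1665\,\Psi_j. \]
By (\ref{tiny}), for $j=0$ the first inequality also holds with $A(1)$ in place of $A(x_0)$.

Each of these random variables has the form $W=\sum a_ec_e$, where $e$ is small and $0\leq a_e\leq\varphi(e)\log D$. Take $\kappa=s/\log^3D$. Both $\kappa a_e$ and $\kappa a_e{\bf E}c_e$ tend to zero uniformly, so
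\[ \log{\bf E}\exp(\pm\kappa W)=-\sum_e\log\bigl(1-(\exp(\pm\kappa a_e)-1){\bf E}c_e\bigr)=\pm(1+o(1))\kappa\,{\bf E}W. \]
By Markov's inequality, the bounds
\[ A(x_j)\leq0.166\,\Psi_j\leq B(x_{j+1})\quad(0\leq j<J),\qquad A(1)\leq0.166\,\Psi_0 \]
each fail with ${\bf P}$-probability at most $\exp(-D^{0.005})$. By (\ref{cond}), they all hold with uniform probability $1-o(1)$. Since $A$ and $B$ are nonincreasing, they imply $A(x)\leq B(x)$ for $1\leq x\leq x_J$.

\medskip
\noindent{\em Step 4. The largest weights.}
For every residue $a$ we have
\[ K(2.31s\vartheta(a)x_J)\leq Qs^2\Psi_J\leq D^{-0.49+o(1)}. \]
Since $K(y)\asymp(1+y)\exp(-y)$, it follows that $2.31s\vartheta(a)x_J\geq(0.49-o(1))\log D$. Hence $x_J\geq\sqrt D$ for large $D$, and
\[ K(2.5s\vartheta(a)x_J)\leq D^{-0.53+o(1)},\qquad\Psi(2.5x_J)\leq D^{0.47+o(1)}. \]
By (\ref{EA}) and (\ref{first}), the uniform mean of $A(x_J)$ is $o(x_J)$. But $A(x_J)$ is either zero or at least $x_J$. So $A(x_J)=0$ with probability $1-o(1)$, and then $A(x)\leq B(x)$ also for $x\geq x_J$. Proposition \ref{greedy} completes the proof. \hfill$\Box$

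\medskip
We close with the first operator to which the construction does not apply.

\begin{exam}\label{thirty}
For $q=\Phi_{30}$ we have $n=7$ and
\[ \frac{\Phi_{30}(T)}{(T-1)^8}=\frac{(T^{30}-1)(T^5-1)(T^3-1)(T^2-1)}{(T^{15}-1)(T^{10}-1)(T^6-1)(T-1)^9}. \]
In any partition, a weight $w_i\geq6$ lies in a block of degree at least $6$. So a partition would force
\[ \sum_{d_j\geq6}d_j-\sum_{w_i\geq6}w_i\geq0. \]
This difference does not depend on the presentation (\ref{pres}), and here it equals $30-31$. Thus $\Phi_{30}$ has no strict partition, and its realization problem remains open. The obstruction disappears for $q=\Phi_{30}\Phi_7$. The blocks
\[ 30=15+10+5\cdot1,\quad7=6+1,\quad5=5\cdot1,\quad3=3\cdot1,\quad2=2\cdot1 \]
give a pencil of $13$-dimensional Calabi-Yau varieties.
\end{exam}

\end{document}
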